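\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{es}[defi]{Example}
\newcommand{\K}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tv}{\tilde v}

\begin{document}

\title{Schreier graphs of quadratic polynomials:\\ isomorphism and quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterated monodromy group of a post-critically finite quadratic polynomial acts on infinite binary words, so each such word $\xi$ has an orbital Schreier graph $\Gamma_\xi$. For every polynomial of this kind we classify the unlabeled graphs $\Gamma_\xi$ up to isomorphism, explicitly in terms of $\xi$. This extends the classification obtained by D'Angeli, Donno, Matter and Nagnibeda for the Basilica group. For the Basilica group and the rabbit groups we also classify the graphs up to quasi-isometry. Finally, for any spherically transitive group generated by a bounded automaton, we prove that either all but countably many orbital graphs are quasi-isometric to $\Z$, or every quasi-isometry class has measure zero.
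\end{abstract}

\begin{center}
{\bf Mathematics Subject Classification (2020)} Primary 20E08; Secondary 20F69, 05C63, 37F20.
\end{center}

\section{Introduction}

A finitely generated group of automorphisms of a regular rooted tree has a finite Schreier graph $\Gamma_n$ on each level, and an orbital Schreier graph $\Gamma_\xi$ for each boundary point $\xi$. The latter are the local limits of the former. Once the labels of the edges are erased, it is no longer clear how much of $\xi$ the graph $\Gamma_\xi$ remembers.

D.~D'Angeli, A.~Donno, M.~Matter and T.~Nagnibeda \cite{DDMN} settled this question for the Basilica group, the iterated monodromy group of $z^2-1$. They classified the graphs $\Gamma_\xi$ up to isomorphism and showed that each class has measure zero. They also proposed two problems. The first is to find such a classification for other self-similar groups, above all for iterated monodromy groups of quadratic polynomials. The second is to confirm that groups with few isomorphism classes, like the adding machine or the Grigorchuk group, are exceptions.

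Isomorphism classifications have since been found for a group with Schreier graphs of intermediate growth \cite{BCDN}, for an extension of the adding machine \cite{Da}, and for star automaton groups \cite{CDDR}. For groups generated by bounded automata, I.~Bondarenko, D.~D'Angeli and T.~Nagnibeda \cite{BDN} computed the number of ends of $\Gamma_\xi$. It is almost surely one or almost surely two, and they described the automata for which it is two.

Our main result solves the first problem for all post-critically finite quadratic polynomials. By the work of L.~Bartholdi and V.~Nekrashevych \cite{BN}, their groups belong to two families, $\K(v)$ for a periodic critical point and $\K(w,v)$ for a preperiodic one. We treat both families in full. In the periodic case, we single out certain sets of positions in $\xi$, called blocks, and prove that $(\Gamma_\xi,\xi)\simeq(\Gamma_\eta,\eta)$ exactly when $\eta$ is obtained by complementing some blocks of $\xi$ (Theorem \ref{periodic}). The isomorphism criteria of \cite[Theorems 4.8 and 5.4]{DDMN} are the case $v=0$. In the preperiodic case, distinct orbits never have isomorphic graphs (Theorem \ref{preperiodic}). The only exceptions are the kneading sequences of $z^2$ and $z^2-2$, whose graphs are lines or half-lines.

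The isomorphism type of $\Gamma_\xi$ depends on the generating set, whereas its quasi-isometry type depends only on the action. We give a complete quasi-isometry classification for the Basilica group, and more generally for the rabbit groups $\K(0^{p-1})$ (Theorem \ref{qi}).

We then solve the second problem, in a stronger form, for all spherically transitive groups generated by bounded automata. This class contains the iterated monodromy groups of post-critically finite polynomials of any degree \cite{Nek}. Unless the typical graph is quasi-isometric to $\Z$, every quasi-isometry class has measure zero and is meagre (Theorem \ref{dichotomy}). The random weak limit of the graphs $\Gamma_n$ is then a continuous measure for every generating set. The closest earlier result is due to J.~A.~\'Alvarez L\'opez and A.~Candel \cite{AC}: in a minimal action, the orbits with trivial germs either are all uniformly quasi-isometric, or fall into meagre classes. That alternative concerns category and gives no information on measure. For the question whether independent samples of other random spaces are quasi-isometric, see \cite{BS,LYZ}.

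We do not obtain a quasi-isometry classification for the remaining quadratic polynomials, and we do not treat contracting groups beyond bounded automata.

\section{Preliminaries}

\subsection{Groups acting on rooted trees and their Schreier graphs}

Let $X$ be a finite alphabet, and let $\lambda$ be the uniform measure on the set $X^\omega$ of infinite words. For a word $\xi$ we write $\xi(n)$ for its $n$-th letter, $\xi[i,j]=\xi(i)\ldots\xi(j)$, and $\xi_n=\xi[1,n]$. The shift $\sigma$ erases the first letter. Two infinite words are \textbf{cofinal} if they differ in finitely many positions. The restrictions of a tree automorphism $g$ are defined by $g(u\theta)=g(u)g|_u(\theta)$. Until Section \ref{typical} we take $X=\{0,1\}$ and put $\bar a=1-a$.

Let $G$ be a group of tree automorphisms with a finite generating set $S$. The Schreier graphs $\Gamma_n$ and $\Gamma_\xi$ have vertex sets $X^n$ and $G\cdot\xi$, and an edge joining $\zeta$ to $s(\zeta)$ for each vertex $\zeta$ and each $s\in S$. The map $\zeta\mapsto\zeta_n$ is a covering, and the rooted graphs $(\Gamma_n,\xi_n)$ converge locally to $(\Gamma_\xi,\xi)$. \emph{Isomorphisms are never assumed to respect labels or orientations of edges.}

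\subsection{Quasi-isometries}

A \textbf{$K$-quasi-isometry} between two connected graphs is a pair $(f,g)$ of $K$-Lipschitz maps between their vertex sets, in opposite directions, such that $fg$ and $gf$ move each vertex by at most $K$. If some vertices are marked, we require $f$ and $g$ to respect the marks. We use two elementary facts. First, $K$-quasi-isometries of pieces glued along marked vertices assemble into a $K$-quasi-isometry, since the Lipschitz condition can be checked edge by edge. Second, by a diagonal argument, $K$-quasi-isometries between rooted graphs of bounded degree pass to local limits.

\subsection{The groups $\K(v)$ and $\K(w,v)$}

Let $v=x_1\ldots x_{p-1}$ be a binary word. The group $\K(v)$ is generated by $s_1,\ldots,s_p$, where
$$
s_1(0\zeta)=1s_p(\zeta),\quad s_1(1\zeta)=0\zeta,\quad s_{i+1}(x_i\zeta)=x_is_i(\zeta),\quad s_{i+1}(\bar x_i\zeta)=\bar x_i\zeta
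$$
for $1\le i<p$. These are the inverses of the generators in \cite{BN}, which makes no difference to the graphs. The Basilica group is $\K(0)$. For empty $v$ we get the adding machine, and every $\Gamma_\xi$ is a line.

Now let $w,v$ be non-empty words of lengths $k,p$ with different last letters, and write $wv^\omega=x_1x_2\ldots$. The group $\K(w,v)$ is generated by $s_1,\ldots,s_{k+p}$. With the convention $s_{m+p}=s_m$ for $m>k$, they are given by
$$
s_1(a\zeta)=\bar a\zeta,\qquad s_{m+1}(x_m\zeta)=x_ms_m(\zeta)\quad(m\geq1),
$$
and they fix the words to which no rule applies.

The iterated monodromy group of any post-critically finite quadratic polynomial, with its action on the tree, is one of these groups \cite[\S5]{BN}. The kneading sequence of the polynomial is $(v*)^\omega$ or $wv^\omega$ respectively.

\section{Schreier graphs of the groups $\K(v)$}

In this section $p\geq2$, and $\tv=x_{p-1}\ldots x_1$ is the reverse of $v$. Indices of the $s_j$ and $x_j$ are read modulo $p$, with $x_0=*$. A word \textbf{matches} a pattern over $\{0,1,*\}$ if the two agree outside the stars.

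\subsection{The structure of finite Schreier graphs}

The generator $s_m$ acts on $\zeta$ as follows. Take the longest prefix of $\zeta$ that matches a prefix of $x_{m-1}x_{m-2}\ldots$. Its letters under the stars form a binary number, least significant digit first. The generator subtracts $1$ from this number and changes nothing else.

An orbit of $s_m$, with its $s_m$-edges, will be called a \textbf{cycle} with \textbf{label} $m$. Loops and bi-infinite lines count as cycles. The \textbf{level} $l$ of the cycle is the position of the last star in the above prefix. For a line we put $l=\infty$, and for a loop we take $-p<l\le0$ with $l\equiv m$. A finite cycle thus has length $2^{\lceil l/p\rceil}$, and its level is determined by its label and its length.

For $i\in\Z/p\Z$, the words of length $n$ matching $x_{n+i-1}\ldots x_i$ form a cycle $C_i^n$ of $\Gamma_n$ with label $n+i$. Along every other cycle the restrictions of the generator are trivial.

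Let $\mathcal T_n$ be the bipartite incidence graph of the vertices and the cycles of $\Gamma_n$, and let $\pi:\Gamma_{n+1}\to\Gamma_n$ erase the last letter. Each cycle $C\ne C_1^n$ has two lifts $C0$ and $C1$, while $C_1^n$ has the single lift $C_0^{n+1}$. So $\mathcal T_{n+1}$ consists of two copies of $\mathcal T_n$ glued at the node $C_1^n$. As $\mathcal T_0$ is a star, every $\mathcal T_n$ is a tree. This is the known fact that the graphs $\Gamma_n$ are cacti (see \cite{MN}). In the limit, too, every simple closed path of $\Gamma_\xi$ is a cycle in our sense.

Deleting the edges of a cycle $C$ therefore leaves one component for each vertex $z\in C$. We call it the \textbf{branch} of $C$ at $z$, and we call $z$ the \textbf{gate} on $C$ of anything lying in that branch. Every other cycle lies in one branch of $C$.

The shift $\sigma:\Gamma_{n+1}\to\Gamma_n$ sends each edge to an edge or a vertex. It maps $C_i^{n+1}$ onto $C_i^n$, and only edges of $C_1^{n+1}$ go to edges of $C_1^n$. Hence
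\begin{equation}\label{shift}
\sigma\text{ maps the branch of $C_1^{n+1}$ at $z$ into the branch of $C_1^n$ at $\sigma z$.}
\end{equation}

The next proof adapts the classical argument that the critical value is an endpoint of the Hubbard tree \cite{DH}. It does not need $v$ to be realized by a quadratic polynomial.

\begin{lem}\label{endpoint}
There is a letter $\epsilon$ such that, for every $n$, all the cycles $C_i^n$ with $i\neq1$ lie in the branch of $C_1^n$ at the vertex $r_n$ that has $\epsilon$ under every star.
\end{lem}

\begin{proof}
Let $\mathcal H_n$ be the subtree of $\mathcal T_n$ spanned by the $p$ nodes $C_i^n$. The map $\pi$ sends the segment $[C_0^{n+1},C_i^{n+1}]$ isomorphically onto $[C_1^n,C_{i+1}^n]$, so $\pi(\mathcal H_{n+1})=\mathcal H_n$. It is injective on the neighbours of every node other than $C_0^{n+1}$.

The tree $\mathcal H_n$ has at least two leaves, so some $C_i^n$ with $1\le i<p$ is a leaf. Then $C_{i-1}^{n+1},\ldots,C_1^{n+i-1}$ are leaves of their respective trees. Thus $C_1^n$ is a leaf for infinitely many $n$. By (\ref{shift}) it is a leaf for all $n$, and its neighbour $r_n$ satisfies $r_n=\sigma r_{n+1}$. Since $\pi^p(\mathcal H_{n+p})=\mathcal H_n$, we also have $r_n=\pi^p(r_{n+p})$. So $r_n$ is both a prefix and a suffix of $r_{n+p}$, which therefore has period $p$. The letters under the stars are thus all equal, and independent of $n$.
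\end{proof}

From now on we read $\epsilon$ as the digit $0$ and $\bar\epsilon$ as the digit $1$. Each vertex of $C_0^n$ then has a \textbf{coordinate} $y\in\Z/2^{\lceil n/p\rceil}\Z$, whose digits stand at the positions $\ldots,n-p,n$. Coordinates of adjacent vertices differ by $1$. We call a vertex of $C_0^n$ \textbf{lateral} if $2y\ne0$, that is, if its image under $\pi$ is not $r_{n-1}$.

\begin{lem}\label{lateral}
Let $B$ be the branch of $C_0^n$ at a lateral vertex $z$. Then $B$ contains none of the cycles $C_i^n$. For every finite or infinite word $\theta$, the set $B\theta$ is the branch at $z\theta$ of the cycle with label $n$ through $z\theta$, and $\zeta\mapsto\zeta\theta$ is an isomorphism from $B$ onto it.
\end{lem}

\begin{proof}
If $B$ contained $C_i^n$, the branch of $C_1^{n-1}$ at $\pi(z)\neq r_{n-1}$ would contain $C_{i+1}^{n-1}$, contrary to Lemma \ref{endpoint}. So all restrictions along edges of $B$ are trivial, which gives the second assertion.
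\end{proof}

The cycle $C_1^p$ has the two vertices $0\tv$ and $1\tv$. Let $W\subset X^p$ be its branch at $\bar\epsilon\tv$. This branch does not contain $C_0^p$, so all its words end in $x_1$, and it omits $\epsilon\tv$. Hence $|W|<2^{p-1}$. In other words, \emph{$W$ is the smaller of the two components obtained by deleting from $\Gamma_p$ the edges between $0\tv$ and $1\tv$.}

\begin{defi}\label{blocks}
A position $n>p$ of a finite or infinite word $\zeta$ is \textbf{free} if at least one of the following holds:
\begin{enumerate}
\item $\zeta[n-p,n-1]\in W$;
\item $n-p$ is free and $\zeta[n-p+1,n-1]=\tv$.
\end{enumerate}
Positions $n\le p$ are not free. In the second case $n-p$ and $n$ are \textbf{linked}. A \textbf{block} is a maximal sequence $N,N+p,\ldots$ of free positions in which consecutive terms are linked. A \textbf{flip} of $\zeta$ is a word obtained by choosing any set of blocks and complementing all their letters.
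\end{defi}

\begin{es}\rm
For the Basilica group, $W=\{10\}$, and the blocks are the positions of the letters $a_j$ in the maximal subwords $1\,0a_1\,0a_2\ldots$. For the airplane, $v=10$ and $W=\{001\}$, and the corresponding subwords are $0\,01a_1\,01a_2\ldots$. For $v=1011$ one finds $W=\{01101,01001,11001,10001,00001\}$.
\end{es}

Let $y_n(\zeta)$ be the coordinate of the gate of $\zeta_n$ on $C_0^n$.

\begin{prop}\label{gate}
If $n$ is not free in $\zeta$, then the digit of $y_n(\zeta)$ at $n$ is given by $\zeta(n)$, and its other digits vanish. If $n$ lies in a block starting at $N$, then the digits at $N,N+p,\ldots,n$ are given by the letters of $\zeta$ at these positions, the digit at $N-p$ is $1$, and the lower digits vanish. In particular, $n$ is free if and only if $2y_n(\zeta)\neq0$.
\end{prop}

\begin{proof}
The last letter is constant on each branch of $C_0^n$. This gives the digit at $n$ and settles the case $n\le p$. Let $n>p$, and argue by induction. The other digits are those of the gate of $\zeta_{n-1}$ on $C_1^{n-1}$. By (\ref{shift}), applied $n-1-p$ times, the digit at $n-p$ is $1$ if and only if $\zeta[n-p,n-1]\in W$.

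The vertices of $C_0^n$ with a non-zero digit below $n-p$ are the words $z\tv a$ with $z\in C_0^{n-p}$ lateral. By Lemma \ref{lateral} their branches are the sets $B\tv a$, where $B$ is the branch at $z$. So $y_n(\zeta)$ has such a digit if and only if $n-p$ and $n$ are linked. In that case its digits up to $n-p$ are those of $y_{n-p}(\zeta)$, and the induction hypothesis applies. Otherwise the digits below $n-p$ vanish, and the digit at $n-p$ is $1$ exactly when $n$ starts a block.
\end{proof}

\begin{lem}\label{interleave}
If $M$ is free in $\zeta$ and $\zeta[M+1,M+p-1]=\tv$, then none of $M+1,\ldots,M+p-1$ is free. In particular, distinct blocks do not interleave.
\end{lem}

\begin{proof}
Let $0<j<p$ and $\theta=\zeta[M+1,M+j]$. The word $\zeta_M$ lies in the branch $B$ at a lateral vertex of $C_0^M$. So $\zeta_{M+j}$ lies in $B\theta$, which is a branch of $C_{p-j}^{M+j}$. The last letter is constant on $B\theta$, so $B\theta$ contains no edge of $C_0^{M+j}$. Hence $\zeta_{M+j}$ and $C_{p-j}^{M+j}$ have the same gate on $C_0^{M+j}$. By Lemma \ref{lateral} this gate is not lateral.
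\end{proof}

\subsection{Classification of infinite Schreier graphs}

\begin{thm}\label{periodic}
Let $G=\K(v)$ with $v$ non-empty, and let $\xi,\eta\in X^\omega$. The rooted graphs $(\Gamma_\xi,\xi)$ and $(\Gamma_\eta,\eta)$ are isomorphic if and only if $\eta$ is a flip of $\xi$. Consequently, $\Gamma_\xi\simeq\Gamma_\eta$ if and only if the orbit of $\eta$ contains a flip of $\xi$.
\end{thm}

We first show that the unlabeled graph determines its labels.

\begin{lem}\label{labels}
Every isomorphism $\varphi:\Gamma_\xi\to\Gamma_\eta$ preserves the labels of all cycles of length at least two, and the first $p$ letters of every vertex.
\end{lem}

\begin{proof}
Call a cycle \emph{long} if its length is at least $4$, possibly infinite. Let $C$ be a long cycle with label $i\in\{1,\ldots,p\}$. It covers $C_0^{i+p}$, so its vertices alternate between odd ones, beginning with $x_{i-1}\ldots x_1\bar\epsilon\tv$, and even ones, beginning with $x_{i-1}\ldots x_1\epsilon\tv$. By Proposition \ref{gate} and Lemma \ref{lateral}, the branch at an odd vertex has exactly $2^{i-1}|W|$ vertices.

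If $\varphi$ exchanged parities on $C$, all branches of $C$ would have bounded size. This is impossible, because $\Gamma_\xi$ contains words with any given prefix, and hence finite cycles of every level. So $\varphi$ preserves parity on $C$. The size of the odd branches shows that it preserves the label $i$. It therefore preserves the first $p$ letters of each vertex of $C$.

Regard each $2$-cycle as a single edge. One with label $i\in\{1,\ldots,p\}$ changes only the $i$-th letter, so these edges form a forest $F$ with finite components. Assume that $\varphi$ preserves the labels $1,\ldots,j$ on $F$, where $0\le j<p$. Let $Q$ be a component of the subforest with these labels. It lies in a set $X^j\theta$, so it has at most one vertex moved by $s_{j+1}$, namely $x_j\ldots x_1\theta$. Call $Q$ \emph{active} if it contains this vertex.

We claim that $Q$ is active if and only if $\varphi(Q)$ is. If $|Q|=2^j$, both are. Otherwise $Q$ meets a long cycle, because $s_1,\ldots,s_j$ act transitively on $X^j$. Then $\varphi$ preserves the first $p$ letters at one vertex of $Q$, hence on all of $Q$, and the claim follows.

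Now contract every $Q$ in $F$. The edges with label $j+1$ form a perfect matching of those active $Q$ that meet no long cycle with label $j+1$. This family is respected by $\varphi$, and a forest with finite components has at most one perfect matching. So $\varphi$ preserves the label $j+1$, and by induction all labels. Finally, each component of $F$ meets a long cycle, since $\Gamma_\xi$ is infinite and connected. So the first $p$ letters are preserved everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
$\Rightarrow$: Let $\varphi$ be an isomorphism with $\varphi(\xi)=\eta$. We claim that
\begin{equation}\label{pm}
y_n(\eta)=\pm y_n(\xi)\qquad\text{for all }n\ge1.
\end{equation}
For $n\le p$ this follows from Lemma \ref{labels}. Let $n>p$. Call a cycle \emph{$n$-central} if it covers $C_0^n$, that is, if it has label $n$ and level at least $n$. By Lemma \ref{labels}, $\varphi$ respects $n$-central and $(n+1)$-central cycles.

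Delete the edges of all $n$-central cycles. Each remaining component $U$ covers a branch of $C_0^n$. So $y_n$ is constant on $U$, and $U$ meets an $n$-central cycle. Let $y^*$ be the coordinate of the gate of $C_1^n$ on $C_0^n$; by Lemma \ref{lateral}, $2y^*=0$. The cycles covering $C_1^n$ are the $(n+1)$-central ones. Hence $y_n=y^*$ on $U$ if and only if $U$ meets such a cycle, and $\varphi$ respects this condition.

On an $n$-central cycle, $y_n$ and $y_n\circ\varphi$ are thus two coverings of $C_0^n$ with the same fibre over $y^*$. They coincide, or differ by the reflection $y\mapsto2y^*-y=-y$. Both functions are constant on the component containing $\xi$, so (\ref{pm}) follows.

Negation keeps the lowest non-zero digit of a number and complements all higher digits. By Proposition \ref{gate} and (\ref{pm}), the words $\xi$ and $\eta$ therefore have the same blocks and agree outside them. On each initial segment of a block they are equal or complementary. So $\eta$ is a flip of $\xi$.

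$\Leftarrow$: If $\eta$ is a flip of $\xi$, then $\eta_n$ is a flip of $\xi_n$. It suffices to prove that $(\Gamma_n,\xi_n)\simeq(\Gamma_n,\eta_n)$ for every $n$.

First consider a single block $N,\ldots,M=N+kp$ of a word $\zeta\in X^n$, and put $\theta=\zeta[M+1,n]$. By maximality of the block, $C=C_0^M\theta$ is a cycle of $\Gamma_n$. Take a lateral vertex of $C_0^M$, with coordinate $y$ whose lowest non-zero digit is at the position $L-p$. By Lemma \ref{lateral}, applied to $C_0^L$, the corresponding branch of $C$ has the form
$$
B_L\,a_0\tv a_1\ldots\tv a_t\,\theta,\qquad M=L+tp,
$$
and is a copy of $B_L$, a branch of $C_1^{L-1}$ that depends only on $L$. Complementing $a_0,\ldots,a_t$ maps it isomorphically onto the branch at $-y$. The reflection $y\mapsto-y$ of $C$ fixes the two non-lateral vertices. It therefore extends, by the identity on their branches, to an automorphism of $\Gamma_n$. For the branch containing $\zeta$ we have $L=N$ by Proposition \ref{gate}, so this automorphism flips the given block of $\zeta$.

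To flip several blocks, work from right to left. Whether a position is free depends only on the letters before it. So the leftmost position changed so far is still free, and by Lemma \ref{interleave} the changes made cannot prolong an earlier block. Each earlier block is thus still a block when its turn comes.
\end{proof}

\begin{cor}
The isomorphism class of $\Gamma_\xi$ contains continuum many orbits if $\xi$ has infinitely many blocks, and at most two orbits otherwise.
\end{cor}

\begin{proof}
Orbits are countable, which gives the first assertion. For $z\in C_1^n$ the words $z0\theta$ and $z1\theta$ lie on one cycle, so by induction on $n$ cofinal words lie in one orbit. By Lemma \ref{interleave}, at most one block is infinite.
\end{proof}

\section{Schreier graphs of the groups $\K(w,v)$}

Let $wv^\omega=x_1x_2\ldots$. The generators of $\K(w,v)$ are involutions that change at most one letter of a word. The pairs of words they exchange are
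$$
\{x_{m-1}\ldots x_10\theta,\ x_{m-1}\ldots x_11\theta\},\qquad m\ge1.
$$
Such a pair is exchanged by $s_m$ only, and we call it an edge of \textbf{level} $m$. Let $T_\xi$ be the simple graph that these edges form on the orbit of $\xi$. The number of loops of $\Gamma_\xi$ at a vertex is determined by its degree in $T_\xi$, so it is enough to classify the graphs $T_\xi$.

We call the sets $X^n\theta$ \textbf{$n$-tiles}, as in \cite{BDN}. An $n$-tile consists of two $(n-1)$-tiles joined by one edge of level $n$. Hence $T_\xi$ is a tree, and its vertex set is the cofinality class of $\xi$. Contracting the edges of level $1$ turns $T_\xi$ into $T_{\sigma\xi}$ and lowers the other levels by one.

If $wv^\omega=a\bar a^\omega$ for a letter $a$, every vertex other than $\bar a^\omega$ has degree two. So $T_\xi$ is a half-line if $\xi$ is cofinal with $\bar a^\omega$, and a line otherwise. All other cases are rigid.

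\begin{thm}\label{preperiodic}
Let $G=\K(w,v)$ with $wv^\omega\notin\{01^\omega,10^\omega\}$. Every isomorphism $\varphi:\Gamma_\xi\to\Gamma_\eta$ satisfies $\varphi(\zeta)=\zeta$ for all vertices $\zeta$. In particular, $\Gamma_\xi\simeq\Gamma_\eta$ if and only if $\xi$ and $\eta$ are cofinal.
\end{thm}

\begin{lem}\label{trees}
Under the hypothesis of the theorem, the following hold.
\begin{enumerate}
\item There is $n$ such that every $n$-tile contains a vertex of degree at least $3$.
\item If an edge of level $m$ cuts off a finite part of $T_\xi$, the size of that part is an odd multiple of $2^{m-1}$.
\item The tree $T_\xi$ has finitely many ends.
\item Given $r$, if the level $m$ of an edge is large enough, its $r$-neighbourhood lies in one $m$-tile.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} We have $x_m=x_1$ for some $m\ge2$. A word beginning with $x_m\ldots x_1$ lies on edges of levels $1$, $2$ and $m+1$.

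\emph{Part 2.} The edge halves its own $m$-tile, and every other $m$-tile lies on one side of it.

\emph{Parts 3 and 4.} The sequence $wv^\omega$ is not periodic and has finitely many shifts. Choose $N$ such that it differs from each of its proper shifts within the first $N$ letters. The tile $X^n\theta$ touches an edge of level $m>n$ exactly when $\theta$ begins with $x_{m-1-n}\ldots x_1$, and this edge is then unique. If this happened for two levels $m'>m>n+N$, we would have $x_i=x_{i+m'-m}$ for all $i\le N$, which is excluded. So an $n$-tile touches at most one edge of level above $n+N$, and at most $N+1$ edges leave it. The tiles containing $\xi$ exhaust $T_\xi$, and Part 3 follows.

Let $e$ have level $m>(r+1)N$. Consider a path of at most $r$ edges that starts at an endpoint of $e$ and avoids $e$. For some $n\in\{0,N,\ldots,rN\}$, none of its levels lies in $(n,n+N]$. Its first edge of level above $n$, if there were one, would have level above $n+N$ and touch the same $n$-tile as $e$. So all its levels are at most $n<m$.
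\end{proof}

\begin{proof}[Proof of Theorem \ref{preperiodic}]
We first prove that $\varphi$ preserves the edges of level $1$. These edges form a perfect matching of $T_\xi$, and so do the preimages of the edges of level $1$ of $T_\eta$. Suppose that the two matchings differ. Since $T_\xi$ is a tree, there is a bi-infinite path $(z_j)_{j\in\Z}$ whose edges alternate between them. Put
$$
\chi(j)=z_j(1)+\varphi(z_j)(1)\pmod2.
$$
Only edges of level $1$ change the first letter, so $\chi(j+1)=\chi(j)+1$.

By Part 3 of the lemma, for large $j$ every edge leaving the path at $z_j$ cuts off a finite set. By Part 2, such an edge and its image have the same level $m$. Moreover $m\ge2$, since the edge of level $1$ at $z_j$ is on the path. Then $z_j$ and $\varphi(z_j)$ both begin with $x_{m-1}$, so $\chi(j)=0$. Thus, for large $j$, the equality $\chi(j)=1$ forces $z_j$ to have degree two.

Fix $r$. As tiles are finite, there are edges $e=\{z_j,z_{j+1}\}$ with both $j$ and the level $m$ arbitrarily large. Complementing the $m$-th letter is an automorphism $\iota$ of the $m$-tile of $e$, and it exchanges $z_j$ and $z_{j+1}$. By Part 4 we may assume that it preserves degrees within distance $r$ of $e$.

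Suppose that $\iota(z_{j-t})=z_{j+1+t}$ for some $0\le t\le r$. These two vertices have equal degrees and different values of $\chi$, so both have degree two. Hence $\iota(z_{j-t-1})=z_{j+2+t}$. By induction, all vertices within distance $r$ of $e$ have degree two. For large $r$ this contradicts Part 1.

So $\varphi$ preserves level $1$, and induces an isomorphism $T_{\sigma\xi}\to T_{\sigma\eta}$. Repeating the argument, we see that $\varphi$ preserves all levels, and hence maps $n$-tiles to $n$-tiles. For $n\ge0$, we have $\zeta(n+1)=x_1$ if and only if the $n$-tile of $\zeta$ touches an edge of level $n+2$. Therefore $\varphi(\zeta)=\zeta$.
\end{proof}

\section{Quasi-isometry classification for the Basilica and the rabbits}

In this section $G=\K(0^{p-1})$ with $p\ge2$. For $p=2$ this is the Basilica group, and for $p=3$ it is the group of the Douady rabbit.

The \textbf{markers} $\mu_1<\mu_2<\ldots$ of a word $\xi$ are defined as follows. The first is the position of the first $1$. Then $\mu_{i+1}$ is the first position after $\mu_i$ that carries a $1$ and is not congruent to $\mu_i$ modulo $p$. If there is none, $\mu_i$ is the last marker and we put $\mu_{i+1}=\infty$. For $a\in X$, set
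$$
A_i^a=\{\mu_i\}\cup\{n:\ \mu_i<n<\mu_{i+1},\ n\equiv\mu_i\ (\mathrm{mod}\ p),\ \xi(n)=a\},
$$
and let $\mathcal A_i(\xi)$ be the unordered pair $\{A_i^0,A_i^1\}$. Two pairs are \textbf{$C$-close} if their members can be matched so that matched sets are at Hausdorff distance at most $C$.

Let $E_1$ be the set of words with infinitely many markers. Let $E_2$ be the set of words that have a last marker $\mu_l$, with $A_l^0$ and $A_l^1$ both infinite; for these we write $\mathcal A_\infty(\xi)=\mathcal A_l(\xi)$. Let $E_{2p}$ consist of the remaining words.

\begin{thm}\label{qi}
If $\xi\in E_k$, then $\Gamma_\xi$ has $k$ ends, and $E_{2p}$ is the orbit of $0^\omega$. Moreover:
\begin{enumerate}
\item For $\xi,\eta\in E_1$, the graphs $\Gamma_\xi$ and $\Gamma_\eta$ are quasi-isometric if and only if there are $c\in\Z$ and $C$ such that $\mathcal A_i(\xi)$ and $\mathcal A_{i+c}(\eta)$ are $C$-close for all large $i$.
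\item For $\xi,\eta\in E_2$, they are quasi-isometric if and only if $\mathcal A_\infty(\xi)$ and $\mathcal A_\infty(\eta)$ are $C$-close for some $C$.
\end{enumerate}
\end{thm}

\begin{es}\rm
The graph $\Gamma_{1^\omega}$ is not quasi-isometric to the graph of any other orbit, since $\mu_i-i$ is bounded only for words cofinal with $1^\omega$. On the other hand, for the Basilica group, the words $1\,0a_1\,0a_2\ldots$ in which $(a_j)$ has runs of bounded length give uncountably many isomorphism classes, but a single quasi-isometry class.
\end{es}

\subsection{The shape of the limit graphs}

For $p=2$, the description that follows is equivalent to the one in \cite{DDMN}. We define graphs $I_m$ with two marked endpoints, and graphs $D_m$, $R_m$ with one marked vertex. For $-p<m\le0$, let $I_m$ be an edge. Let $D_m$ be $I_m$ with its endpoints identified. For $m\ge1$, let $R_m$ be the union of $D_{m-1},\ldots,D_{m-p+1}$ glued at their marked vertices, and let
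\begin{equation}\label{split}
I_m=I_{m-p}\,R_m\,I_{m-p}.
\end{equation}
This notation means two copies of $I_{m-p}$ in series, with $R_m$ attached at the junction.

The \textbf{height} $h$ of a vertex $\zeta\neq0^\omega$ is the position of its first $1$. Here $\epsilon=0$, so the coordinate along any cycle is the binary number under its stars. The vertex $\zeta$ has coordinate $0$ on $p-1$ cycles, of levels $h-1,\ldots,h-p+1$. On its remaining cycle, its coordinate has $2$-adic valuation $\lfloor(h-1)/p\rfloor$. By induction on $m$, a cycle of level $m$, together with its branches at non-zero coordinates, is a copy of $D_m$. So a copy of $R_h$ hangs at $\zeta$, and all cycles in it have level less than $h$. In particular $\Gamma_{0^\omega}$ consists of $p$ lines through $0^\omega$ with finite graphs attached, and has $2p$ ends.

Let $z_i=0^{\mu_i-1}\sigma^{\mu_i-1}\xi$, so that $z_1=\xi$. Let $P_i$ be the cycle with label $\mu_i$ through $z_i$. If $\mu_{i+1}<\infty$, its level lies between $\mu_{i+1}-p$ and $\mu_{i+1}$, and its vertex with coordinate $0$ is $z_{i+1}$. Otherwise it is a line.

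Walk along $P_i$ from $z_i$ in either direction, until coordinate $0$ is reached. After a vertex of height $h$, the next higher vertex comes $2^{\lfloor(h-1)/p\rfloor}$ steps later, and the part of the graph between them is $I_{h-p}$. Subtracting this number of steps clears the lowest digit $1$ of the coordinate, while adding it carries up to the next digit $0$. So the successive record heights, the endpoint excluded, form the set $A_i^1$ in one direction and $A_i^0$ in the other. The two arcs, with the branches at their interior vertices, are therefore $L(A_i^1)$ and $L(A_i^0)$, where
$$
L(\{h_1<h_2<\ldots\})=I_{h_1-p}\,R_{h_2}\,I_{h_2-p}\,R_{h_3}\,I_{h_3-p}\ldots.
$$
Summing a geometric series, we get for $j\geq2$:
\begin{equation}\label{dist}
\text{the record $h_j$ occurs at distance comparable to $2^{h_{j-1}/p}$ along the arc.}
\end{equation}
Likewise, the arc of a finite set $A$ has length comparable to $2^{\max A/p}$.

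If $\xi\in E_1$, then $\Gamma_\xi$ consists of $R_{\mu_1}$ at $z_1$, of the graphs $L(A_i^0)$ and $L(A_i^1)$ joining $z_i$ to $z_{i+1}$ for each $i$, and of $p-2$ graphs $D_m$ with $\mu_i-p<m<\mu_i$ at each $z_i$, $i\ge2$. It has one end, and $d(z_i,z_{i+1})\to\infty$. If $\xi\in E_2$, it consists of a finite graph and the two infinite chains $L(A_l^0)$, $L(A_l^1)$, and has two ends. If $\mu_l$ is the last marker and one of $A_l^0,A_l^1$ is finite, then $P_l$ passes through $0^\omega$. This proves the first sentence of Theorem \ref{qi}.

\subsection{Proof of Theorem \ref{qi}}

The first lemma uses dyadic subdivision in the manner of the Thompson-like group of J.~Belk and B.~Forrest \cite{BF}.

\begin{lem}\label{chains}
For every $C$ there is $K$ with the following property. If $A,A'$ are sets of integers at Hausdorff distance at most $C$, with minima greater than $K$, then $L(A)$ and $L(A')$ are $K$-quasi-isometric with their endpoints marked.
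\end{lem}

\begin{proof}
By (\ref{split}) and induction, $I_{m+1}$ is obtained from $I_m$ by replacing some edges with copies of $I_1$. So $I_m$ and $I_{m'}$ are quasi-isometric with a constant depending only on $|m-m'|$. The same then holds for the graphs $D_m$ and for the graphs $R_m$.

Let $U=A\cup A'$. Send each element of $U$ to its nearest element of $A$, the smaller one in case of a tie. This is a monotone surjection with fibres of size at most $2C+1$. For $h\in A$, apply (\ref{split}) at most $2C$ times to cut the piece $I_{h-p}$ of $L(A)$ into as many $I$-pieces as there are elements in the fibre of $h$. Do the same for $A'$.

Both chains now have one $I$-piece for each $u\in U$. The index of this piece, and that of the $R$-piece preceding it, differ from $u$ by a bounded amount. It remains to glue the quasi-isometries between corresponding pieces.
\end{proof}

Let $(f,g)$ be a quasi-isometry between $\Gamma_\xi$ and $\Gamma_\eta$. Extend $f$ and $g$ continuously, sending edges to geodesics. Below, \emph{near} and \emph{bounded} refer to bounds that depend only on this quasi-isometry. Note that a point near two distinct cycles is near the gate of one on the other.

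\begin{lem}\label{cycles}
For each sufficiently long finite cycle $P$ of $\Gamma_\xi$, there is a unique cycle $P^*$ of $\Gamma_\eta$ at bounded Hausdorff distance from $f(P)$. The map $P\mapsto P^*$ is injective and changes levels by a bounded amount.
\end{lem}

\begin{proof}
Let $\rho$ be the retraction onto $P$ that collapses each branch to its gate. The map $\rho gf:P\to P$ moves points a bounded distance, so it has degree one when $P$ is long. The closed path $f(P)$ is homologous to a sum of cycles contained in its image. On one of them, $P^*$, the map $\rho g$ has non-zero degree, and so is onto $P$. Thus for $x\in P$ there is $x'\in P$ with $f(x')\in P^*$ and $\rho gf(x')=x$. Then $x'$ is near $x$, so $f(x)$ is near $P^*$.

Since degrees of vertices are bounded, $P$ and $P^*$ have comparable lengths. Uniqueness and injectivity hold because the points near two distinct cycles form a bounded set.
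\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}, Parts 1 and 2]
$\Leftarrow$: In Part 1, the minima $\mu_i(\xi)$ and $\mu_{i+c}(\eta)$ differ by at most $C$. For large $i$, Lemma \ref{chains} matches the arcs of the $i$-th cycle of $\xi$ with those of the $(i+c)$-th cycle of $\eta$, with a uniform constant. Its proof does the same for the extra graphs $D_m$. What remains of each graph is finite, and we glue. In Part 2, discard finitely many elements of the four sets and apply Lemma \ref{chains} twice.

$\Rightarrow$: Primes will refer to $\eta$. Suppose first that $\xi,\eta\in E_1$. Take a ray in $\bigcup_jP'_j$. Its image under $g$ goes to infinity, so it passes through $z_i$ for all large $i$. Hence $f(z_i)$ is near $\bigcup_jP_j'$. The cycle $P_i^*$ passes near the two distant points $f(z_i)$ and $f(z_{i+1})$. Any cycle other than the $P'_j$ is separated from their union by one vertex, so $P_i^*=P'_{j(i)}$ for some $j(i)$, provided $i$ is large.

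The point $f(z_{i+1})$ is near both $P'_{j(i)}$ and $P'_{j(i+1)}$. Since $d(z'_j,z'_{j+1})\to\infty$, we get $|j(i+1)-j(i)|=1$ for large $i$. By injectivity, $j(i)=i+c$ eventually. It follows that $f(z_i)$ is near $z'_{i+c}$. Comparing the levels of $P_{i-1}$ and $P'_{i+c-1}$, we also see that $\mu_i-\mu'_{i+c}$ is bounded.

Composing $f$ and $g$ with the retractions, we obtain uniform quasi-isometries between $P_i$ and $P'_{i+c}$. They send $z_i,z_{i+1}$ near $z'_{i+c},z'_{i+c+1}$, and points far from the former to points far from the latter. So, apart from bounded end segments, each of the two arcs of $P_i$ is mapped into a single arc of $P'_{i+c}$, and conversely. This matches the arcs in pairs. On matched arcs $\alpha,\alpha'$, the distance along the arc from its initial vertex is preserved up to bounded multiplicative and additive errors.

Let $A=\{h_1<h_2<\ldots\}$ and $A'=\{h'_1<h'_2<\ldots\}$ be the sets of records on $\alpha$ and $\alpha'$. Their minima are $\mu_i$ and $\mu'_{i+c}$. Their maxima also differ by a bounded amount, since the arcs have comparable lengths. We claim that, for a constant $C$ independent of $i$ and $j$,
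\begin{equation}\label{gap}
A'\cap(h_{j-1}+C,\ h_j-C)=\emptyset\qquad(j\ge2).
\end{equation}
Let $x\in\alpha$ be the vertex where the record $h_j$ occurs, and let $Z$ be the cycle of level $h_j-1$ through $x$. The point $f(x)$ is near the distinct cycles $Z^*$ and $P'_{i+c}$, so it is near the gate $x'$ of $Z^*$ on $P'_{i+c}$. For large $i$, the vertex $x$ is far from both ends of $\alpha$, so $x'$ is an interior vertex of $\alpha'$. The branch at $x'$ contains $Z^*$. By Lemma \ref{cycles}, the height of $x'$ is therefore at least $h_j-C$.

Let $h'_t$ be the last record on $\alpha'$ occurring at or before $x'$. Then $h'_t\ge h_j-C$. If $t\ge2$, then (\ref{dist}), applied to both arcs, gives $h'_{t-1}\le h_{j-1}+C$ after enlarging $C$. This proves (\ref{gap}). Together with the bounds on the minima and maxima, it puts $A'$ in a bounded neighbourhood of $A$. By symmetry, Part 1 follows.

Now let $\xi,\eta\in E_2$, and let $P,P'$ be the two lines. The path $f(P)$ joins the two ends of $\Gamma_\eta$, so it contains $P'$. Similarly $g(P')\supset P$. Hence $f(P)$ is at bounded Hausdorff distance from $P'$, and the half-lines of $P$ are matched with those of $P'$. The argument above gives (\ref{gap}) for all large $j$, as well as the symmetric statement. The sets are infinite, so their Hausdorff distance is finite.
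\end{proof}

\section{The typical case: random weak limits for bounded automata}\label{typical}

Now let $|X|=q\ge2$. Let $G$ be generated by a \textbf{bounded automaton} \cite{Sid}. This means that $G$ has a finite symmetric generating set $S$, with $S\cup\{id\}$ closed under restrictions, and that there is a number $b$ such that, for every $n$, at most $b$ pairs $(s,u)\in S\times X^n$ satisfy $s|_u\neq id$. Call a word \textbf{regular} if it is not eventually periodic.

\begin{thm}\label{dichotomy}
Let $G$ be generated by a bounded automaton and act transitively on every level. Then exactly one of the following holds.
\begin{enumerate}
\item For every regular $\xi$, the graph $\Gamma_\xi$ is quasi-isometric to $\Z$.
\item For every $\xi$, the set of $\eta\in X^\omega$ such that $\Gamma_\eta$ is quasi-isometric to $\Gamma_\xi$ has measure zero and is meagre.
\end{enumerate}
\end{thm}

The idea is to renormalize a quasi-isometry infinitely often without losing control of its constant.

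\subsection{Renormalization of quasi-isometries}

Finite automata preserve eventual periodicity, so the set of regular words is $G$-invariant. The words along which some generator has only non-trivial restrictions form a finite shift-invariant set, so none of them is regular. Consequently,
\begin{equation}\label{germ}
g|_{\zeta_n}=id\quad\text{for $\zeta$ regular, $g\in G$ and $n$ large.}
\end{equation}

Delete from $\Gamma_n$ the edges from $u$ to $s(u)$ with $s|_u\ne id$. What remains is the tile graph of \cite{BDN}, and it has at most $b+1$ components. Contract each component, restore the deleted edges, and label each of them by its restriction $s|_u$. We obtain a connected, oriented, labeled graph $\Lambda_n$. The \textbf{type} of $u\in X^n$ is the isomorphism class of $\Lambda_n$ rooted at the component of $u$. Altogether there are finitely many types.

An \textbf{$n$-cell} of $\Gamma_\xi$ is a subset of the form $c\theta$, where $c$ is one of these components and $\theta\in X^\omega$. The $n$-cells partition $\Gamma_\xi$. Each is connected, has at most $q^n$ vertices, and has at most $b$ boundary edges. Let $Q_n(\xi)$ be the rooted graph obtained from $(\Gamma_\xi,\xi)$ by contracting them.

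If $u\in X^n$ has type $\tau$, then $Q_n(u\theta)$ depends only on $\tau$ and $\theta$, and we denote it by $Q_\tau(\theta)$. Indeed, an edge of $\Lambda_n$ from $c$ to $c'$ with label $s$ joins each cell $c\theta'$ to the cell $c's(\theta')$. By (\ref{germ}), whether a given element of $G$ fixes $\theta$ is constant near any regular word. Hence $\theta\mapsto Q_\tau(\theta)$ is continuous at regular words.

\begin{lem}\label{renorm}
For every $K$ there is $K'$ with the following property. If $(\Gamma_\xi,\xi)$ and $(\Gamma_\eta,\eta)$ are $K$-quasi-isometric, then $Q_n(\xi)$ and $Q_n(\eta)$ are $K'$-quasi-isometric for all $n$.
\end{lem}

\begin{proof}
All bounds below are independent of $n$. Call a cell \emph{large} if it has at least $q^n/(b+1)$ vertices. Lifting paths from $\Lambda_n$, we see that every cell is within distance $b$ of a large one in the contracted graph.

We first show that a set $V$ with $O(q^n)$ vertices and $O(1)$ boundary edges meets $O(1)$ cells. Only $O(1)$ cells contain an endpoint of a boundary edge of $V$, and only $O(1)$ large cells are contained in $V$. A cell meeting $V$ is within distance $b$ of a cell of the first kind, or else its whole $b$-ball lies in $V$ and includes a cell of the second kind. The contracted graph has bounded degree, so the assertion follows.

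Let $(f,g)$ be the quasi-isometry, and let $F$ be a cell of $\Gamma_\xi$. The fibres of $g$ have bounded size, so $V=g^{-1}(F)$ has $O(q^n)$ vertices. The endpoints of a boundary edge of $V$ are mapped by $g$ to within distance $K$ of a boundary edge of $F$. So $V$ has $O(1)$ boundary edges, and meets $O(1)$ cells. If $x\in F$ is at distance more than $K$ from the boundary of $F$, then $f(x)\in V$. This excludes only $O(1)$ vertices, so $f(F)$ meets $O(1)$ cells. Since $F$ is connected and $f$ is $K$-Lipschitz, the image of $f(F)$ in $Q_n(\eta)$ has bounded diameter.

The same holds for $g$. Applying $f$ and $g$ to one vertex of each cell, chosen to be the root in the root cell, we thus obtain uniformly Lipschitz maps between $Q_n(\xi)$ and $Q_n(\eta)$. Their compositions move each cell a bounded distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
The two statements exclude each other, since all but countably many words are regular. Suppose that the second fails for $\xi$. Choose an infinite set $J\subset\mathbb N$ along which $Q_n(\xi)$ converges to a rooted graph $Y$.

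Consider the words $\eta$ such that every finite word is a prefix of $\sigma^n\eta$ for infinitely many $n\in J$. They form a dense $G_\delta$ set, which has full measure by the Borel--Cantelli lemma. So for one of them $\Gamma_\eta$ is quasi-isometric to $\Gamma_\xi$. Enlarging the constant, we may assume that the quasi-isometry respects the roots.

For each type $\tau$, let $Z_\tau$ be the set of subsequential limits of $\sigma^n\eta$, where $n\in J$ and $\eta_n$ has type $\tau$. These finitely many closed sets cover $X^\omega$, so some $Z_\tau$ contains a cylinder $wX^\omega$. By Lemma \ref{renorm} and continuity, $Q_\tau(\theta)$ is $K'$-quasi-isometric to $Y$ for every regular $\theta\in wX^\omega$.

Fix a word $u$ of type $\tau$. The $|u|$-cells have bounded size, so the graphs $(\Gamma_\zeta,\zeta)$ with $\zeta\in uwX^\omega$ regular are uniformly quasi-isometric to $Y$. By transitivity, every word is within distance $q^{|uw|}$ of $uwX^\omega$ in its orbital graph. Hence
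\begin{equation}\label{homog}
\text{all the graphs $(\Gamma_\zeta,\zeta)$ with $\zeta$ regular are uniformly quasi-isometric to $Y$.}
\end{equation}

We finish with a variant of Hopf's argument on the ends of homogeneous spaces. Fix a regular $\zeta$. By (\ref{germ}), the $n$-cells $F_n$ containing $\zeta$ exhaust $\Gamma_\zeta$. Each has at most $b$ boundary edges, so $\Gamma_\zeta$ has finitely many ends.

We show that it has at least two. A geodesic ray $\gamma$ from $\zeta$ crosses the boundary of $F_n$ an odd number of times, at most $b$, and the crossing times tend to infinity with $n$. Pass to a subsequence along which their number is constant, and each gap between consecutive times is constant or tends to infinity. The crossings then fall into clusters, one of which has odd size. Move the root to a crossing in that cluster, and take a subsequential limit of $(\Gamma_\zeta,\gamma,F_n)$. In the limit, a bi-infinite geodesic crosses the finite boundary of a set of vertices an odd number of times. So the limit graph has at least two ends. By (\ref{homog}) it is quasi-isometric to $\Gamma_\zeta$.

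Some ball in $\Gamma_\zeta$ separates all the ends from one another. By (\ref{homog}), there is $r$ such that every ball of radius $r$ does so. A bi-infinite geodesic joining two distinct ends must meet all these balls. Therefore $\Gamma_\zeta$ is quasi-isometric to $\Z$.
\end{proof}

\subsection{Random weak limit of $\{\Gamma_n\}_{n\geq1}$}

The random weak limit of the unlabeled graphs $\Gamma_n$ is the image of $\lambda$ under $\xi\mapsto(\Gamma_\xi,\xi)$.

\begin{cor}
Let $G$ be one of the following groups:
\begin{enumerate}
\item a spherically transitive group generated by a bounded automaton, with $\Gamma_\xi$ almost surely one-ended;
\item $\K(v)$ with $v$ non-empty;
\item $\K(w,v)$ with $wv^\omega\notin\{01^\omega,10^\omega\}$.
\end{enumerate}
Then, for every finite generating set of $G$, the random weak limit gives measure zero to each quasi-isometry class. In particular, it is continuous and there are uncountably many such classes.
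\end{cor}

\begin{proof}
A change of generators does not affect the quasi-isometry type of $\Gamma_\xi$. So it suffices to exclude the first alternative of Theorem \ref{dichotomy}. In Case 1 this is clear. In Case 2, every $\Gamma_\xi$ contains arbitrarily long isometrically embedded finite cycles, so it is not quasi-isometric to $\Z$.

In Case 3, suppose that the tree $T_\xi$ is quasi-isometric to $\Z$. Then it lies within bounded distance of a line. By Part 2 of Lemma \ref{trees}, the edges off this line have levels at most some $m$. Contracting the $m$-tiles shows that $T_{\sigma^m\xi}$ is a line, contrary to Part 1 of that lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. A. \'Alvarez L\'opez and A. Candel, Generic coarse geometry of leaves, arXiv:1406.1746.

\bibitem{BN} L. Bartholdi and V. Nekrashevych, Iterated monodromy groups of quadratic polynomials, I, {\it Groups Geom. Dyn.}, 2 (2008), 309--336.

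\bibitem{BS} R. Basu and A. Sly, Lipschitz embeddings of random sequences, {\it Probab. Theory Related Fields}, 159 (2014), 721--775.

\bibitem{BF} J. Belk and B. Forrest, A Thompson group for the basilica, {\it Groups Geom. Dyn.}, 9 (2015), 975--1000.

\bibitem{BCDN} I. Bondarenko, T. Ceccherini-Silberstein, A. Donno and V. Nekrashevych, On a family of Schreier graphs of intermediate growth associated with a self-similar group, arXiv:1106.3979.

\bibitem{BDN} I. Bondarenko, D. D'Angeli and T. Nagnibeda, Ends of Schreier graphs and cut-points of limit spaces of self-similar groups, {\it J. Fractal Geom.}, 4 (2017), 369--424.

\bibitem{CDDR} M. Cavaleri, D. D'Angeli, A. Donno and E. Rodaro, On an uncountable family of graphs whose spectrum is a Cantor set, arXiv:2101.07547.

\bibitem{Da} D. D'Angeli, Schreier graphs of an extended version of the binary adding machine, {\it Electron. J. Combin.}, 21 (2014), no. 4, P4.20.

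\bibitem{DDMN} D. D'Angeli, A. Donno, M. Matter and T. Nagnibeda, Schreier graphs of the Basilica group, {\it J. Mod. Dyn.}, 4 (2010), 167--205; arXiv:0911.2915.

\bibitem{DH} A. Douady and J. H. Hubbard, {\it \'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--1985.

\bibitem{LYZ} Z. Li, R. Yu and T. Zheng, Quasi-isometric rigidity for random subsets in products of trees, arXiv:2606.05089.

\bibitem{MN} M. Matter and T. Nagnibeda, Abelian sandpile model on randomly rooted graphs and self-similar groups, arXiv:1105.4036.

\bibitem{Nek} V. Nekrashevych, {\it Self-similar Groups}, Mathematical Surveys and Monographs, 117, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Sid} S. Sidki, Automorphisms of one-rooted trees: growth, circuit structure and acyclicity, {\it J. Math. Sci. (New York)}, 100 (2000), 1925--1943.

\end{thebibliography}
\end{document}
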